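# Interpolation with endpoint $L^\infty$ without local convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bastero and Ruiz described the interpolation pairs for linear operators that are bounded on $L^\infty$ and map a rearrangement invariant Banach space $A$ into its weak space. Their description is false for general quasi-Banach $A$. We give a description valid for every rearrangement invariant quasi-Banach domain when the target is a weak space of index below one. We also treat every target when the domain has upper Boyd index below one. As applications, we describe the interpolation spaces of the non-Calderón couple $(L^{p,\infty},L^\infty)$, $p<1$, and find exactly which fundamental functions of index below one permit the original conclusion.

## 1. Results

### Notation

Let $I=(0,1)$ or $(0,\infty)$. Scalars are real, and simple functions have support of finite measure. An *r.i. space* is a rearrangement invariant quasi-Banach function lattice on $I$ that has the Fatou property and contains the simple functions. Write $\phi_X(t)=\|\chi_{(0,t)}\|_X$ and $d_g(\lambda)=|\{|g|>\lambda\}|$.

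For $g$ on another measure space, put $\|g\|_X=\|g^*\chi_I\|_X$. This applies in particular to $(f\otimes k)(x,y)=f(x)k(y)$.

For positive nondecreasing $\psi$ with $\psi(2t)\le C\psi(t)$, the *weak space* $W_\psi$ has quasi-norm $\sup_{t\in I}\psi(t)g^*(t)$.

Fix r.i. spaces $A,B$. A linear operator $T:A+L^\infty\to B+L^\infty$ is *admissible* if it has norm at most one from $A$ to $B$ and on $L^\infty$. A *pair* $(Y,Z)$ consists of r.i. spaces intermediate for $(A,L^\infty)$ and $(B,L^\infty)$ respectively. Following [3], we write:

- $(Y,Z)\in\mathcal{LI}(A,B)$ if all admissible operators are bounded from $Y$ to $Z$. The bound is then uniform, by the closed graph theorem.
- $(Y,Z)\in\mathcal M(A,B)$ if $\|g^*\chi_{(0,t)}\|_B\le\|f^*\chi_{(0,t)}\|_A$ for all $t$ implies $\|g\|_Z\le C\|f\|_Y$. This is $K$-monotonicity.

### Previous results

**Theorem (Bastero–Ruiz [3, Theorem 1]).** *If $A$ is a Banach space and $B=W_{\phi_A}$, then $\mathcal{LI}(A,B)=\mathcal M(A,B)$. A pair belongs to this class if and only if*
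$$Qf(t)=\|f\chi_{(0,t)}\|_A/\phi_A(t)$$
*is bounded from $Y$ to $Z$ on nonincreasing functions.*

For Banach spaces more is known. Cwikel and Nilsson [7] treat general Banach domain couples with Marcinkiewicz targets. Kalton [11] classifies the Banach r.i. spaces $X$ for which $(X,L^\infty)$ is a Calderón couple.

Without local convexity, the interpolation spaces of $(L^p,L^q)$ are known for $0<p<q\le\infty$, by work of Sparr [14], Cadilhac [5] and Cadilhac–Sukochev–Zanin [6]. Astashkin and Nilsson [2] describe the $K$-monotone lattices of $L$-convex couples.

All these descriptions rest on $K$-monotonicity, which can fail. Using Kalton [10], Bastero and Ruiz observe that $L^p(0,1)$, $p\le1$, is an interpolation space for $(L^{p,\infty},L^\infty)$ that is not $K$-monotone. The Calderón property also fails for $(\ell^p,\ell^q)$ when $q<1$ [1]. I know of no earlier description of $\mathcal{LI}(A,B)$ for general quasi-Banach $A$, or even for $A=B=L^{p,\infty}$ with $p<1$.

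### New results

A *gauge* is a measurable function $\Phi:I\times[0,\infty)\to[0,\infty]$ such that $\Phi(x,\cdot)$ is nondecreasing, left-continuous and zero on $[0,1]$. Define
$$Q_\Phi f(t)=\inf\Big\{\lambda>0:\int_I\Phi\big(x,|f(x)|/\lambda\big)\,dx\le t\Big\}.$$
For example, $\Phi=v^p\chi_{\{v>1\}}$ gives $Q_\Phi f(t)\approx(t^{-1}\int_0^t f^{*p})^{1/p}$.

Let $\mathcal G(A,B)$ be the set of gauges with $\|Q_\Phi h\|_B\le\|h\|_A$ for all $h\in A$. For $B=L^{p,\infty}(0,\infty)$, this condition is simply $\int\Phi(x,|h|)\,dx\le\|h\|_A^p$.

Call $\psi$ *superlinear* if $\psi(ut)\le Cu^{1/\rho}\psi(t)$ for some $\rho<1$ and all $0<u\le1$. The Boyd index condition $q_A<1$ means that the dilations $h\mapsto h(\cdot/u)$ have norm at most $Cu^{1/\rho}$ on $A$, for some $\rho<1$ and all $0<u\le1$.

Call $Y$ *regular* if $\|(|f|-N)_+\|_A\to0$ as $N\to\infty$ for every $f\in Y$. This is automatic if $A$ or $Y$ is order continuous.

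**Theorem A.** *Assume one of the following:*

*(i) $A$ is arbitrary, and $B=W_\psi$ with $\psi$ superlinear;*

*(ii) $q_A<1$, and $B$ is arbitrary.*

*(a) For every admissible $T$ and simple $f$, there is $\Phi\in\mathcal G(A,B)$ with $(Tf)^*\le CQ_\Phi f$, where $C=C(A,B)$. Conversely, for $\Phi\in\mathcal G(A,B)$ and $f\in A+L^\infty$, there is an admissible $T$ with $(Tf)^*\ge\frac12Q_\Phi f$.*

*(b) If $A\subset B$ and $Y$ is regular, then*
$$(Y,Z)\in\mathcal{LI}(A,B)\iff \sup_{\Phi\in\mathcal G(A,B)}\|Q_\Phi f\|_Z\le C\|f\|_Y\quad(f\in Y).$$

Case (i) assumes no convexity of $A$. Case (ii) also drops the requirement that the target be a weak space. Neither case requires $\phi_A\approx\phi_B$.

Normable weak targets can be handled by the classical Hahn–Banach argument, recorded in Proposition 6. Together, the two results cover the target $L^{p,\infty}$ for every $p\ne1$ and every r.i. space $A\subset L^{p,\infty}$. I do not obtain a description for $p=1$ and general $A$. Section 8 shows that both pointwise descriptions fail there.

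For Lorentz spaces the criterion is explicit, and regularity is not needed.

**Theorem B.** *Let $0<p<1$, $0<q\le\infty$ and $1/q^\dagger=\max(1/p-1/q,0)$. A pair $(Y,Z)$ belongs to $\mathcal{LI}(L^{p,q},L^{p,\infty})$ if and only if*
$$\|f\otimes k\|_Z\le C\|f\|_Y\max(\|k\|_{p,q^\dagger},\|k\|_\infty)\tag{1}$$
*for all $f\in Y$ and all $k$ on $(0,\infty)$.*

*In particular, an intermediate r.i. space $Y$ is an interpolation space for $(L^{p,\infty},L^\infty)$ exactly when the tensor product maps $Y\times(L^p\cap L^\infty)(0,\infty)$ boundedly into $Y$.*

**Theorem C.** *Let $I=(0,1)$. Let $\phi$ be nondecreasing, doubling and superlinear, and let $L_F$ be the Orlicz space with fundamental function equivalent to $\phi$. The following are equivalent.*

1. *There is a constant $C$ such that*
$$\frac{\phi(ut)}{\phi(t)}\le C\,\frac{\phi(us)}{\phi(s)}\qquad(0<s\le t<1,\ 0<u\le1).\tag{G}$$
2. *All conclusions of the Bastero–Ruiz theorem hold for $A=L_F$ and $B=W_\phi$.*
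3. *$\mathcal{LI}(A,B)=\mathcal M(A,B)$ for some r.i. spaces with $\phi_A\approx\phi_B\approx\phi$.*

For example, $L^p(\log L)^\alpha$ has $\phi(t)\approx t^{1/p}\log^{\alpha/p}(e/t)$. For $p<1$, it therefore satisfies the Bastero–Ruiz theorem exactly when $\alpha\le0$.

## 2. Preliminaries

We use two standard facts. First, dilations are bounded on every r.i. space. Hence $d_g(K\lambda)\le Kd_f(\lambda)$ for all $\lambda$ implies $\|g\|_X\le C_K\|f\|_X$. Second, the Fatou property makes the quasi-norm lower semicontinuous under a.e. convergence.

**Lemma 1.** *The converse statement in Theorem A(a) holds for all $A,B$.*

*Proof.* For $y>0$ put
$$k(x,y)=1/\inf\{v:\Phi(x,v)>y\},\qquad Sh(x,y)=k(x,y)h(x).$$
Then $0\le k\le1$ and $|\{y:vk(x,y)>1\}|=\Phi(x,v)$. Thus $d_{Sh}(\lambda)=\int\Phi(x,|h|/\lambda)\,dx$, and $(Sh)^*=Q_\Phi h$.

If $I=(0,\infty)$, identify $I\times(0,\infty)$ with $I$ by a measure isomorphism. If $I=(0,1)$, first restrict $S$ to a set of measure one lying between $\{|Sf|>c\}$ and $\{|Sf|\ge c/2\}$, where $c=(Sf)^*(1)$. ∎

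If a gauge satisfies $\|Q_\Phi h\|_B\le C\|h\|_A$ for simple $h$, with $C\ge1$, then $\Phi(x,v/C)\in\mathcal G(A,B)$ by monotone convergence. So it suffices to construct gauges up to constants.

**Lemma 2.** *Let $A\subset B$. Suppose $\|Tf\|_Z\le C\|f\|_Y$ for all admissible $T$ and simple $f$. Then the same holds, with another constant, for bounded $f\in Y$. If $Y$ is regular, it holds for all $f\in Y$.*

*Proof.* A multiple of the identity is admissible, so the Fatou property gives $Y\subset Z$ continuously.

Let $f$ be bounded and $c=\lim_{t\to\infty}f^*(t)$. Then $\|c\chi_I\|_Z\le C\|f\|_Y$. Given $\varepsilon>0$, choose a simple $f_1$ with $|f_1|\le|f|$ and $|f-f_1|\le c+\varepsilon$. Then $(|Tf|-\varepsilon)_+\le|Tf_1|+c$. Take quasi-norms and let $\varepsilon\to0$.

If $Y$ is regular, the truncations $f_N$ of $f\in Y$ satisfy $\|f-f_N\|_A\to0$. Hence $Tf_N\to Tf$ in measure, and lower semicontinuity applies. ∎

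Thus Theorem A(b) follows from A(a). In proving A(a), we may replace $T$ by $h\mapsto T(h\operatorname{sgn}f)$ and assume that
$$f=\sum_j a_j\chi_{E_j},\qquad a_j>0,\tag{2}$$
with finitely many disjoint sets of finite positive measure. Given $n$, we split each $E_j$ into $n$ sets of equal measure. We call these sets the *cells* $P_\alpha$.

## 3. Theorem A, case (i)

The next lemma replaces the Hahn–Banach theorem. It is related to the Grothendieck–Maurey factorization theory [12]. Rotating a maximizer is a device familiar from Haagerup's work on Grothendieck's inequality [8].

**Lemma 3.** *Let $0<r\le1$ and $\Theta(s)=\min(s,s^r)$. Let $z_1,\dots,z_l$ be real measurable functions on a set $R$ of finite measure, with $|\sum z_\alpha|\ge1$. There are unit vectors $e_\alpha\in\mathbb R^4$ and a positive measure $\mu$ on $\{1,\dots,l\}$, of total mass $|R|$, such that*
$$\mu(\Gamma)\le C_r\int_R\Theta\Big(\Big|\sum_{\alpha\in\Gamma}z_\alpha e_\alpha\Big|\Big)\qquad\text{for every }\Gamma\subset\{1,\dots,l\}.$$

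*Proof.* Assume $|R|>0$. Choose $R'\subset R$ with $|R'|\ge|R|/2$ on which all the $z_\alpha$ are bounded. All integrals in this proof are over $R'$.

The function $\Psi(s)=(1+s)^{r/2}-1$ satisfies
$$-\Psi'(s)\le s\Psi''(s)\le0,\qquad s\Psi'(s)\ge\tfrac r2\Psi(s).$$
Identify $\mathbb R^4$ with the quaternions. Choose unit quaternions $e_\alpha$ maximizing $\int\Psi(|\sum z_\alpha e_\alpha|^2)$. Put
$$y=\sum_\alpha z_\alpha e_\alpha,\qquad y_\Gamma=\sum_{\alpha\in\Gamma}z_\alpha e_\alpha,\qquad w=\Psi'(|y|^2),\qquad \nu(\Gamma)=\int w\langle y,y_\Gamma\rangle.$$
The set function $\nu$ is additive. Comparison with the choice $e_\alpha\equiv1$ shows that its total mass is at least $\frac r2\Psi(1)|R'|$.

Fix $\Gamma$ and $\iota\in\{\mathbf i,\mathbf j,\mathbf k\}$. For $\alpha\in\Gamma$, replace $e_\alpha$ by $e_\alpha(\cos\tau+\iota\sin\tau)$. Then $|y|^2$ becomes
$$|y|^2+2(1-\cos\tau)\big(|y_\Gamma|^2-\langle y,y_\Gamma\rangle\big)+2\sin\tau\,\langle y,y_\Gamma\iota\rangle.$$
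The second derivative of the maximized integral at $\tau=0$ is nonpositive, so
$$\int\Big[2w\big(|y_\Gamma|^2-\langle y,y_\Gamma\rangle\big)+4\Psi''(|y|^2)\langle y,y_\Gamma\iota\rangle^2\Big]\le0.$$
The three vectors $y_\Gamma\iota$ are orthogonal, so $\sum_\iota\langle y,y_\Gamma\iota\rangle^2\le|y|^2|y_\Gamma|^2$. Summing over $\iota$ gives
$$\int w|y_\Gamma|^2\le3\nu(\Gamma).$$
In particular, $\nu$ is positive. Moreover,
$$\nu(\Gamma)\le2\nu(\Gamma)-\tfrac13\int w|y_\Gamma|^2
\le\int w\big(2|y||y_\Gamma|-\tfrac13|y_\Gamma|^2\big)
\le3\int w\min(|y||y_\Gamma|,|y|^2).$$
We have $w|y|\le1$ and $w|y|^{2-r}\le1$, and the last minimum is at most $|y|^{2-r}|y_\Gamma|^r$. Hence $\nu(\Gamma)\le3\int\Theta(|y_\Gamma|)$. Normalize $\nu$ to have mass $|R|$. ∎

Now let $\psi$ be superlinear and $W=W_\psi$. We may assume that $\psi$ is an increasing bijection of $(0,\infty)$. Indeed, extend it by a power if $I=(0,1)$, and replace it by the equivalent function $\int_0^t\psi(s)\,ds/s$.

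Put $\omega(\lambda)=\psi^{-1}(1/\lambda)$. A function $g$ on $I$ with $\|g\|_W\le1$ satisfies $d_g\le\omega$. Conversely, $d_g\le C\omega$ implies $\|g\|_W\le C'$. Superlinearity and doubling give $0<r<1$ such that
$$\omega(a\lambda)\le Ca^{-\rho}\omega(\lambda)\quad(a\le1),\qquad
\omega(a\lambda)\le Ca^{-2r}\omega(\lambda)\quad(a\ge1).\tag{3}$$
Since $\rho<1$, every $g$ on $I$ with $\|g\|_W\le1$ satisfies
$$\int_I\Theta(|g|/\lambda)=\int_0^1d_g(a\lambda)\,da+\int_1^\infty ra^{r-1}d_g(a\lambda)\,da\le C\omega(\lambda).\tag{4}$$

**Proposition 4.** *Let $\|\cdot\|$ be a homogeneous functional on the simple functions of an interval, such that $h_1^*\le h_2^*$ implies $\|h_1\|\le\|h_2\|$. Let $T$ be linear on these functions, with $\|Th\|_W\le\|h\|$, and let $f$ be as in (2). Suppose that $R_m\subset I$, $m\in\mathbb Z$, are disjoint sets of finite measure, and that $J_m$ are index sets with*
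$$\Big|T\sum_{j\in J_m}a_j\chi_{E_j}\Big|\ge2^m\quad\text{on }R_m.$$
*Then there are $\mu_{mj}\ge0$ with $\sum_{j\in J_m}\mu_{mj}=|R_m|$ such that*
$$\sum_m\sum_{j\in J_m}\mu_{mj}\frac{|\{x\in E_j:2^m|h(x)|>\lambda a_j\}|}{|E_j|}\le C\omega(\lambda)\tag{5}$$
*for all $\lambda>0$ and all simple $h$ with $\|h\|\le1$. The constant depends only on $\psi$.*

*Proof.* Fix $n$. For each $m$, apply Lemma 3 on $R_m$ to the functions $2^{-m}T(f\chi_{P_\alpha})$, where $P_\alpha$ runs over the cells in $\bigcup_{j\in J_m}E_j$. This gives vectors $e_{m\alpha}$ and a measure $\mu_m$ on those cells.

Let $h$ be constant on cells, with $\|h\|\le1$. Let $\Gamma_m$ consist of those cells in $\bigcup_{j\in J_m}E_j$ on which $2^m|h|>\lambda f$. Put
$$v_m=\lambda2^{-m}\sum_{\alpha\in\Gamma_m}e_{m\alpha}f\chi_{P_\alpha}.$$
At each point, the nonzero numbers $|v_m|$ are less than $|h|$ and are distinct terms of a geometric progression of ratio $2$. Hence $\sum_m|v_m|\le2|h|$.

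Let $m$ range over a finite set, and apply $T$ to each of the four coordinates. For every choice of signs, $V=\sum_m\varepsilon_mTv_m$ satisfies $\|\,|V|\,\|_W\le C$. For independent random signs, $|V(t)|\ge|Tv_m(t)|$ with probability at least $1/2$, as one sees by flipping $\varepsilon_m$. Since the $R_m$ are disjoint, Lemma 3 and (4) give
$$\sum_m\mu_m(\Gamma_m)\le C\sum_m\int_{R_m}\Theta(|Tv_m|/\lambda)
\le2C\,\mathbb E\int_I\Theta(|V|/\lambda)\le C'\omega(\lambda).$$
Permute the values of $h$ among the cells of each $E_j$, and average this inequality over all such permutations. This proves (5) for these $h$, with coefficients $\mu^{(n)}_{mj}=\mu_m(\{\alpha:P_\alpha\subset E_j\})$.

Choose a diagonal subsequence along which $\mu^{(n)}_{mj}\to\mu_{mj}$ for all $m,j$. For a general simple $h$, let $h_n$ equal $(h\chi_{E_j})^*(i|E_j|/n)$ on the $i$-th cell of $E_j$, and zero elsewhere. Then $h_n^*\le h^*$. On $E_j$, the distribution functions of $h_n$ and $h$ differ by at most $|E_j|/n$. Passing to the limit in every finite partial sum proves (5). ∎

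**Proof of Theorem A(a), case (i).** Take
$$R_m=\{2^{m+1}<|Tf|\le2^{m+2}\},\qquad J_m=\{j:a_j>2^m\}.$$
Proposition 4 applies, because $\|T(f\chi_{\{f\le2^m\}})\|_\infty\le2^m$. Define
$$\Phi(x,v)=\frac1{|E_j|}\sum_{m:\,2^m<a_j<2^mv}\mu_{mj}\qquad(x\in E_j),$$
and put $\Phi=0$ off the support of $f$. This is a gauge, and (5) gives $\|Q_\Phi h\|_W\le C\|h\|_A$. Finally,
$$\int\Phi(x,f/\lambda)\,dx=\sum_{2^m>\lambda}|R_m|\ge d_{Tf}(4\lambda),$$
so $(Tf)^*\le4Q_\Phi f$. ∎

**Corollary 5.** *Let $\psi$ be superlinear, and let $T:A\to W_\psi$ be linear of norm at most one. If $f\in A$ has support of finite measure and $u$ is simple on $(0,1)$, then*
$$\|Tf\otimes u\|_{W_\psi}\le C\|f\otimes u\|_A.$$

*Proof.* Choose $\pi:\operatorname{supp}f\to(0,1)$ uniformly distributed on each nonnull set $\{2^i<|f|\le2^{i+1}\}$. Then $\|f\cdot(u\circ\pi)\|_A\le2\|f\otimes u\|_A$.

Apply Proposition 4 to the operator $u\mapsto T(f\cdot(u\circ\pi))$, the functional $2\|f\otimes u\|_A$ and the function $\chi_{(0,1)}$, with $R_m=\{2^m\le|Tf|<2^{m+1}\}$. There is only one index $j$, so $\mu_{mj}=|R_m|$. The left side of (5) is then at least $d_{Tf\otimes u}(2\lambda)$. ∎

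## 4. Theorem A, case (ii)

This proof uses heavy-tailed random multipliers, as in [12]. It is motivated by Kalton's study of operators on non-locally convex function spaces [9, 10].

Let $f$ be as in (2). Put
$$g_j=T\chi_{E_j},\qquad G=\sum_j a_j|g_j|,\qquad \pi_j=a_j|g_j|/G,$$
with $\pi_j=0$ where $G=0$. Then $G\ge|Tf|$. The $L^\infty$ bound gives $\sum|g_j|\le1$. Let $\xi_j$ be uniformly distributed on $E_j$. For simple $h$, define
$$p_\lambda(t)=\sum_j\pi_j(t)\,\mathbb P\big(|h(\xi_j)|G(t)>\lambda a_j\big).$$

**Claim.** *A function with distribution function $\lambda\mapsto\int_Ip_\lambda$ has $B$-quasi-norm at most $C\|h\|_A$.*

Assume the claim. Define a gauge, zero off the support of $f$, by
$$\Phi(x,v)=\frac2{|E_j|}\int_{\{2a_j/v<G\le2a_j\}}\pi_j\qquad(x\in E_j).$$
Then $\int\Phi(x,|h|/\lambda)\,dx\le2\int p_{2\lambda}$, so $\|Q_\Phi h\|_B\le C\|h\|_A$. Also $\sum_{j:\,2a_j<G}\pi_j\le\frac12\sum_j|g_j|\le\frac12$. Hence $\int\Phi(x,f/\lambda)\,dx\ge d_G(2\lambda)$, and $(Tf)^*\le2Q_\Phi f$. It remains to prove the claim.

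*Proof of the claim.* Normalize $\|h\|_A=1$. By the Fatou property, it suffices to treat $d(\lambda)=\int_\Omega p_\lambda$ for $|\Omega|<\infty$.

Fix $\rho<\sigma<r<1$, where $\rho$ comes from the condition $q_A<1$. For $\theta$ on a probability space,
$$\|h'\otimes\theta\|_A\le C\|h'\|_A\|\theta\|_\sigma\qquad(h'\in A).\tag{6}$$
Indeed, the part of $\theta^*$ on $(2^{-k-1},2^{-k})$ contributes at most $C2^{k/\sigma-k/\rho}\|h'\|_A\|\theta\|_\sigma$. These contributions can be summed by the Aoki–Rolewicz theorem. In particular, $\|H\|_A\le C_f\|H\|_\sigma$ whenever $H$ is supported in $\bigcup E_j$.

Put $z_\alpha=T\chi_{P_\alpha}$. Take mutually independent variables $\theta_\alpha,\xi_\alpha$ as follows. Each $\theta_\alpha$ is a copy of a symmetric variable $\theta$ with $\mathbb P(|\theta|>s)=\min(1,1/s)$. Each $\xi_\alpha$ is uniform on the set $E_j$ containing $P_\alpha$. Set
$$X_\alpha=\theta_\alpha h(\xi_\alpha),\qquad H=\sum_\alpha X_\alpha\chi_{P_\alpha}.$$

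*Step 1: for large $n$, $\|H\|_A\le C$ with probability at least $1/2$, where $C$ depends only on $A$.*

Let $H''$ be the part of $H$ with $|\theta_\alpha|>K$. As $K\to\infty$, $\mathbb E\|H''\|_\sigma^\sigma\to0$ uniformly in $n$. Fix $K$ so that $\|H''\|_A\le1$ with probability at least $3/4$.

In $H-H''$, round each $|\theta_\alpha|$ up to an integer. Only finitely many values occur. By the law of large numbers, $d_{H-H''}\le2d_{2h\otimes\theta}$ with probability tending to one. Now apply (6).

*Step 2: $\mathbb P(|TH(t)|>\lambda)\ge p_\lambda(t)/4$.*

For independent symmetric variables $U_\alpha$, Lévy's inequality gives
$$\mathbb P\Big(\Big|\sum U_\alpha\Big|>\lambda\Big)\ge\tfrac12\mathbb P(\max|U_\alpha|>\lambda)
\ge\tfrac14\min\Big(1,\sum\mathbb P(|U_\alpha|>\lambda)\Big).\tag{7}$$
Take $U_\alpha=X_\alpha z_\alpha(t)$. By subadditivity of $\min(1,\cdot)$, the last sum satisfies
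$$\sum_\alpha\mathbb E\min\big(1,|h(\xi_\alpha)z_\alpha|/\lambda\big)
\ge\sum_j\mathbb E\min\big(1,|h(\xi_j)g_j|/\lambda\big)\ge p_\lambda.$$
The final inequality uses $|g_j|=\pi_jG/a_j$. Since $p_\lambda\le1$, Step 2 follows.

*Step 3: $|\{\sum_\alpha|z_\alpha|^r>\lambda^r\}|\to0$ as $\lambda\to\infty$, uniformly in $n$.*

Let $H_0=\sum\operatorname{sgn}(\theta_\alpha)|\theta_\alpha|^{1/r}\chi_{P_\alpha}$. Since $\sigma<r$, the quantity $\mathbb E\|H_0\|_\sigma^\sigma$ is finite and independent of $n$. So there is $M$, independent of $n$, such that $\|TH_0\|_B\le M$ with probability at least $7/8$.

On the set in question, (7) gives $\mathbb P(|TH_0(t)|>\lambda)\ge1/4$. By Fubini's theorem, this set has measure at most $8\sup_{\|g\|_B\le M}d_g(\lambda)$. This tends to zero, because $d_g(\lambda)>\delta$ implies $\|g\|_B\ge\lambda\phi_B(\delta)$.

*Step 4: concentration.*

Fix $\lambda$ with $d(\lambda)>0$. By Step 3, there are sets $\Omega_n\subset\Omega$ with $|\Omega\setminus\Omega_n|\le d(\lambda)/2$ on which $\sum|z_\alpha|^r$ is bounded independently of $n$.

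Put $\beta_\alpha=\int_{\Omega_n}|z_\alpha|^r$. Then $\sum\beta_\alpha$ is bounded. Also $\max\beta_\alpha\to0$, since $|z_\alpha|\le1$ and $\|z_\alpha\|_B\le\phi_A(|P_\alpha|)\to0$.

Let
$$\eta(s)=\min\big(1,(2|s|/\lambda-1)_+\big),\qquad N=\int_{\Omega_n}\eta(TH).$$
Then $N\le d_{TH}(\lambda/2)$, and Step 2 gives $\mathbb EN\ge d(\lambda)/8$. Let $N_\alpha$ be $N$ with $X_\alpha$ replaced by zero. We have
$$|N-N_\alpha|\le\min\big(|\Omega|,(2|X_\alpha|/\lambda)^r\beta_\alpha\big).$$
Choose $1<\gamma<\min(2,1/r)$, so that $\mathbb E|\theta|^{r\gamma}<\infty$. The Efron–Stein inequality [4, Theorem 3.1] gives
$$\operatorname{Var}N\le\sum_\alpha\mathbb E(N-N_\alpha)^2\le C'\sum_\alpha\beta_\alpha^\gamma\longrightarrow0,$$
where $C'$ is independent of $n$. Thus $d(\lambda)\le16d_{TH}(\lambda/2)$ with probability tending to one.

Given $L$, Steps 1 and 4 now provide a single realization with $\|TH\|_B\le C$ and
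$$d(2^k)\le16d_{TH}(2^{k-1})\qquad(|k|\le L).$$
If $d_g=d$, then $g_L=\min(|g|,2^{L+1})\chi_{\{|g|>2^{-L}\}}$ satisfies $d_{g_L}(4\lambda)\le16d_{TH}(\lambda)$ for all $\lambda$. Hence $\|g_L\|_B\le C$. Letting $L\to\infty$ proves the claim, and with it Theorem A. ∎

## 5. The normable case

The following is essentially the argument of [3, 7]. It is included to complete the range $p\ne1$. Define
$$\widehat Qf(t)=\sup\Big\{\int|f|w:\ w\ge0,\ \int w\le1,\ \ \psi(t)\int|h|w\le\|h\|_A\text{ for all }h\in A\Big\}.$$
Under the Bastero–Ruiz hypotheses, $\widehat Qf\approx Qf^*$.

**Proposition 6.** *Let $A\subset W=W_\psi$, and suppose that $A$ is normable, or that $W$ is normable and $Y$ is regular. Then $(Y,Z)\in\mathcal{LI}(A,W)$ if and only if $\widehat Q:Y\to Z$ is bounded.*

*Proof.* Fix $t$, and put $\kappa_X(h)=\inf_{h=h_0+h_1}(\|h_0\|_X/\psi(t)+\|h_1\|_\infty)$. For admissible $T$,
$$(Th)^*(t)\le\kappa_W(Th)\le\kappa_A(h).$$
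One of the last two functionals is equivalent to a seminorm, uniformly in $t$. For $f$ as in (2), the Hahn–Banach theorem gives a linear functional $\ell$ with $|\ell|\le\kappa_A$ and $\ell(f)\ge c(Tf)^*(t)$.

Put $w=\sum_j|\ell(\chi_{E_j})|\chi_{E_j}/|E_j|$. Changing signs on the $E_j$ and averaging over cell permutations, as in Proposition 4, shows that $w$ is allowed in the definition of $\widehat Qf(t)$. Thus $(Tf)^*\le C\widehat Qf$, and Lemma 2 gives sufficiency for regular $Y$. If $A$ is normable, the same argument gives $\kappa_A(f)\le C\widehat Qf(t)$. This extends to all $f$ by the Fatou property, so regularity is not needed.

Conversely, given $f$, choose $w_k$ attaining at least half the supremum at $t=2^k$. Put $Th=\int h\operatorname{sgn}(f)w_k$ on $[2^k,2^{k+1})$. A fixed multiple of $T$ is admissible, and $Tf\ge\frac12\widehat Qf$. ∎

## 6. Proof of Theorem B

On $(0,\infty)$ we have the tensor estimate (cf. O'Neil [13])
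$$\sup_{\|h\|_{p,q}\le1}\|h\otimes k\|_{p,\infty}\approx\|k\|_{p,q^\dagger}.\tag{8}$$
To see this, round both functions to powers of $2$. Then $\|h\|_{p,q}^p$ is equivalent to the $\ell^{q/p}$ quasi-norm of the sequence $(2^{ip}|\{|h|=2^i\}|)_i$. Tensor products correspond to convolutions of these sequences. The norm of a convolution from $\ell^{q/p}$ to $\ell^\infty$ is the $\ell^{q^\dagger/p}$ norm of its kernel.

**Necessity.** If $|k|\le1$, then $\Phi(x,v)=d_k(1/v)$ is a gauge with $Q_\Phi f=(f\otimes k)^*$. So (1) follows from (8) and Lemma 1.

**Sufficiency.** Let $T$ be admissible and $f$ simple. The gauge $\Phi\in\mathcal G$ constructed in Section 3 equals a function $\Phi_j(v)$ on each $E_j$. Put $\overline\Phi=\max_j\Phi_j$.

Let $h=\sum b_i\chi_{F_i}\ge0$ be simple on $(0,\infty)$. For small $\varepsilon$, construct $h_\varepsilon$ on $I$ by placing each value $b_i$ on a set of measure $\varepsilon|F_i|$ inside an $E_j$ that maximizes $\Phi_j(b_i)$. Once $\|h_\varepsilon\|_{p,q}<1$, membership in $\mathcal G$ gives, on either interval $I$,
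$$\varepsilon\int\overline\Phi(h)=\int\Phi(x,h_\varepsilon)\,dx\le\|h_\varepsilon\|_{p,q}^p=\varepsilon\|h\|_{p,q}^p.$$
Choose $k$ with $d_k(1/v)=\overline\Phi(v)$. Then $|k|\le1$, and (8) gives $\|k\|_{p,q^\dagger}\le C$. Moreover, $(Tf)^*\le C(f\otimes k)^*$.

By (1) and Lemma 2, $\|Tf\|_Z\le C\|f\|_Y$ for all bounded $f\in Y$. If $q<\infty$, every $Y$ is regular and the proof is complete.

Let $q=\infty$ and $f\in Y$. For large $N$, the function $f_1=f\chi_{\{|f|>N\}}$ lies in $L^{p,\infty}$ and has support of finite measure. Put $g=Tf_1$ and $\lambda_i=2^{-i}N$ for $1\le i\le L$. Let $C_0$ be the constant in Corollary 5.

Let $\mathcal C\subset\mathbb R^L$ consist of the vectors dominated coordinatewise by $(d_{f_1\otimes k}(\lambda_i))_i$ for some simple $k$ with $\|k\|_p\le C_0$. This set is convex, because $d_{f_1\otimes k}$ and $\|k\|_p^p$ are both linear in the distribution of $k$.

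Given a probability vector $(y_i)$, let $u$ take the value $1/\lambda_i$ on a set of measure $y_i$. Corollary 5 gives
$$\sum_i y_id_g(\lambda_i)=d_{g\otimes u}(1)\le C_0^p\|f_1\otimes u\|_{p,\infty}^p
=\sup_{a>0}\sum_i y_i(C_0a)^pd_{f_1}(a\lambda_i).$$
The vector $((C_0a)^pd_{f_1}(a\lambda_i))_i$ belongs to $\mathcal C$: take $k=a^{-1}\chi_{(0,(C_0a)^p)}$. By separation, $(d_g(\lambda_i))_i$ lies in the closure of $\mathcal C$. So some $k$ with $\|k\|_p\le C_0$ satisfies
$$d_g(\lambda_i)\le2d_{f_1\otimes k}(\lambda_i)\qquad(1\le i\le L).$$
Since $|f_1|>N$ on its support, replacing $k$ by $\min(|k|,1)$ does not change the right side.

The function $g_L=\min(|g|,N)\chi_{\{|g|>\lambda_L\}}$ now satisfies $d_{g_L}(2\lambda)\le2d_{f_1\otimes k}(\lambda)$ for all $\lambda$. By (1), $\|g_L\|_Z\le C\|f\|_Y$. Let $L\to\infty$, and apply the bounded case to $f-f_1$. This yields $\|\min(|Tf|,N)\|_Z\le C\|f\|_Y$. Finally, let $N\to\infty$. ∎

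## 7. Proof of Theorem C

Normalize $\phi$ as in Section 3. Put $\omega(\lambda)=\phi^{-1}(1/\lambda)$, $F=1/\omega$ and $W=W_\phi$. The quasi-norm
$$\|h\|_F=\inf\Big\{\lambda:\int F(|h|/\lambda)\le1\Big\}$$
has fundamental function $\phi$. The implication 2 ⇒ 3 is immediate.

**1 ⇒ 2.** The inclusion $\mathcal M\subset\mathcal{LI}$ holds for all quasi-Banach r.i. spaces with $\phi_B\le C\phi_A$ [3, Proposition 1]. The inequality defining $\mathcal M$ implies $g^*\le Qf^*$, so boundedness of $Q$ implies membership in $\mathcal M$.

It remains to show that membership in $\mathcal{LI}$ implies boundedness of $Q$. By Lemma 1 and the Fatou property, it suffices to find $\Phi\in\mathcal G(L_F,W)$ with $(Qf)^*\le CQ_\Phi f$, for each nonzero simple $f=f^*$.

By (3), there is $K>1$ with $F(v/K)\le F(v)/4$. For each integer $k$ with $K^k<\|f\|_F$, choose $t_k$ with $\|f\chi_{(0,t_k)}\|_F=K^k$. Put $I_k=(t_k,t_{k+1}]$, with the last interval extending to $1$. Then $Qf\le K^{k+1}/\phi$ on $I_k$.

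On $(t_{k-1},t_k]$ put $a(x)=f(x)/K^k$. Let $S_k$ be the subset of this interval where $F(a)\ge1/(4t_k)$. We have $\int_0^{t_k}F(f/K^k)=1$. The interval $(0,t_{k-1}]$ contributes at most $1/4$, as does $(t_{k-1},t_k]\setminus S_k$. Hence
$$\tfrac12\le\int_{S_k}F(a)\le1.$$
By doubling, there is $C_0\ge1$ with $C_0a(x)\phi(t)\ge1$ for $x\in S_k$ and $t\in I_k$. Therefore
$$\Phi(x,v)=2F(a(x))\,|\{t\in I_k:v>C_0a(x)\phi(t)\}|\qquad(x\in S_k),$$
extended by zero, is a gauge. It satisfies $\int\Phi(x,f/\lambda)\,dx\ge d_{Qf}(C_0K\lambda)$, which gives the required domination.

Let $\|h\|_F\le1$. In $\int\Phi(x,|h|/\lambda)\,dx$, the values $t\le\omega(\lambda)$ contribute at most $2\omega(\lambda)$. Consider $x\in S_k$ and $t\in I_k$ with
$$t>\omega(\lambda),\qquad |h(x)|>C_0\lambda a(x)\phi(t).$$
Apply (G) with $s=\omega(C_0a(x))\le t$ and $u=\omega(\lambda)/t$. It gives
$$1/\phi(us)\le CC_0\lambda a(x)\phi(t)\le C|h(x)|.$$
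Applying $F$ yields $1/(us)\le C'F(|h(x)|)$, and hence
$$t\,F(a(x))\le C'\omega(\lambda)F(|h(x)|).$$
So these values of $t$ contribute at most $2C'\omega(\lambda)\int F(|h|)\le2C'\omega(\lambda)$. Thus $\|Q_\Phi h\|_W\le C$.

**3 ⇒ 1.** Suppose (G) fails, and let $\phi_A\approx\phi_B\approx\phi$. By doubling, (G) also fails when $t$ is restricted to any interval $(0,t_0)$.

We choose $c_n,s_n\le t_n,u_n$ inductively, and put
$$f_n=\frac{c_n\chi_{(0,s_n)}}{\phi(s_n)},\qquad
g_n=\frac{c_n\chi_{(0,t_n)}}{\phi(t_n)},\qquad
b_n=\frac{c_n}{n\phi(t_n)}.$$
First choose $0<c_n\le1$ with $c_n\le b_m\phi(u_mt_m)$ for all $m<n$. Then choose $s_n,t_n,u_n$ with
$$\frac{\phi(u_nt_n)}{\phi(t_n)}\ge n\,\frac{\phi(u_ns_n)}{\phi(s_n)},$$
taking $t_n$ so small that $b_n\ge1$ and $b_n\ge\|f_m\|_\infty$ for all $m<n$.

For $X=A$ or $W$, put
$$N_n^X(h)=\frac{\|(h^*\chi_{(0,t_n)})\otimes\chi_{(0,u_n)}\|_X}{\phi(u_nt_n)}.$$
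These are quasi-norms with uniform constants, and $c\,h^*(t_n)\le N_n^X(h)\le C\|h\|_\infty$. Hence
$$\|h\|_Y=\|h\|_A+\sup_n\frac{N_n^A(h)}{b_n},\qquad
\|g\|_Z=\|g\|_B+\sup_n\frac{N_n^W(g)}{b_n}$$
define a pair of intermediate r.i. spaces.

Let $T$ be admissible. Write $h=h_1+h_2$, where $h_2$ is the truncation of $h$ at height $h^*(t_n)$. Then $h_1^*\le h^*\chi_{(0,t_n)}$. Since $B\subset W$, Corollary 5 applies to $h_1$, and the $L^\infty$ bound applies to $h_2$. Together they give $N_n^W(Th)\le CN_n^A(h)$. Thus $(Y,Z)\in\mathcal{LI}(A,B)$.

Our choices give $N_n^A(f_m)\le Cb_n$ for all $m,n$. For $m<n$, use $\|f_m\|_\infty\le b_n$. For $m=n$, use the displayed failure of (G). For $m>n$, use $\|f_m\|_A\le Cc_m$.

So $\sup_m\|f_m\|_Y<\infty$, whereas $\|g_n\|_Z\ge cn$. Since $s_n\le t_n$, we also have $\|g_n\chi_{(0,t)}\|_B\le C\|f_n\chi_{(0,t)}\|_A$ for all $t$. Therefore $(Y,Z)\notin\mathcal M(A,B)$. ∎

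## 8. Index one must be excluded

Let $I=(0,1)$, $A=L^{1,q}$ with $q<1$, and $B=L^{1,\infty}$. Testing on multiples of indicators of small sets shows that every $\Phi\in\mathcal G(A,B)$ satisfies $\Phi(x,v)\le Cv$. Likewise, every weight allowed in $\widehat Qf(t)$ is at most $C/t$. Hence
$$Q_\Phi f(t)+\widehat Qf(t)\le C\|f\|_1/t.\tag{9}$$

Take disjoint sets $E_1,\dots,E_N$ with $|E_n|=(2N)^{-n}$. On $\{1,\dots,N\}$ with uniform probability, let $G_1,\dots,G_N$ be the cyclic shifts of $(N/i)_i$. Independently, take $\xi_n$ uniform on $E_n$. Identify the resulting probability space with $I$, and put
$$Th=\sum_{n=1}^N m_nh(\xi_n),\qquad m_n=|E_n|G_n.$$
Since $m_1\le1/2$ and $m_{n+1}\le m_n/2$, the operator $T$ is a contraction on $L^\infty$, and $T\chi_E\le2\max_n m_n\chi_E(\xi_n)$. Since $\mathbb P(G_n>s)\le1/s$, it follows that $\|T\chi_E\|_{1,\infty}\le2|E|$.

The Stein–Weiss lemma [15] implies $\|\sum g_i\|_{1,\infty}^q\le C_q\sum\|g_i\|_{1,\infty}^q$ for $q<1$. Decomposing $h$ into dyadic level sets therefore gives $\|T\|_{A\to B}\le C_q$.

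However, $f=N^{-1}\sum_n\chi_{E_n}/|E_n|$ has $\|f\|_1=1$, while $Tf=\sum_{i\le N}1/i\ge\log N$ everywhere. By (9), Theorem A(a) fails at index one in both cases (i) and (ii), even if $\widehat Qf$ is added to the bound.
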